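\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\sg}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\bigO}{{\mathcal O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\par\medskip\noindent{\it Remark:\/} }{\par\medskip}

\begin{document}

\title[Six-vertex model with partial DWBC in an external field]
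{Ferroelectric six-vertex model with partial domain wall boundary conditions: arbitrary external field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
With partial domain wall boundary conditions, the ferroelectric six-vertex model has three parameters, $t$, $\ga$, and a field $\eta$. Bleher and Liechty studied its partition function for $\eta=\ga$, where it is a determinant. We obtain the asymptotics for all $\eta>-\ga$, uniformly in the shape of the lattice, with the constant factor and the leading term of the exponentially small error. At $\eta=\ga$ this corrects their constant. The range $\eta>-\ga$ is optimal. We find the different asymptotics at $\eta=-\ga$ for all shapes and at $\eta<-\ga$ for nearly square lattices, and we show that $\eta=-\ga$ is a point of first order phase transition, with an explicit jump.
\end{abstract}

\maketitle

\section{Introduction}

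Let $0\le m<n$, and take a rectangular lattice with $n$ columns and
\[
N=n-m
\]
rows. A state $\sg$ of the six-vertex model is an orientation of the edges in which two arrows enter each vertex. We number the vertex types as in \cite{BL15}. In types 1, 2, 3, 4 the arrows run straight through the vertex, in the directions (right, up), (left, down), (right, down), (left, up), respectively. In type 5 both horizontal arrows leave the vertex, and in type 6 both enter it. Under the {\it partial domain wall boundary conditions} (pDWBC), the horizontal boundary arrows leave the lattice, the bottom arrows enter it, and the top arrows are summed over. Given weights $w_1,\dots,w_6>0$, the {\it partition function} is
\begin{equation}\label{i1}
Z_{n-m,n}(w_1,\dots,w_6)=\sum_\sg\prod_{i=1}^6 w_i^{N_i(\sg)},
\end{equation}
where $N_i(\sg)$ counts the vertices of type $i$.

Determinantal formulae for \eqref{i1} with special weights were found by Foda and Wheeler \cite{FW}. Bleher and Liechty \cite{BL15} used such a formula to study the large $n$ behavior of $Z_{n-m,n}$ on a surface of codimension one in the ferroelectric region, extending their work \cite{BL09} on $m=0$. Later papers on pDWBC include the numerical study \cite{LKRV} and the papers \cite{MP}, \cite{CB} on rational weights. We know of no asymptotic formula for $m>0$ and general ferroelectric weights, even in the absence of an external field. General weights are the subject of this paper.

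\subsection{Reduction to three parameters}
By \cite[Proposition 1.1]{BL15}, every state satisfies
\begin{equation}\label{laws}
N_1+\dots+N_6=nN,\qquad N_5-N_6=N,\qquad N_1-N_2+N_4-N_3=mN.
\end{equation}
Put $a=\sqrt{w_1w_2}$, $b=\sqrt{w_3w_4}$, $c=\sqrt{w_5w_6}$, and $e^{4\eta}=w_2w_4/(w_1w_3)$. By \eqref{laws}, the sum \eqref{i1} is the product of $(w_1w_4/w_2w_3)^{mN/4}(w_5/w_6)^{N/2}$ and
\[
Z_{n-m,n}:=Z_{n-m,n}(ae^{-\eta},ae^{\eta},be^{-\eta},be^{\eta},c,c).
\]
The {\it ferroelectric region} is $|a-b|>c$. Reflection in a vertical axis replaces $(a,b,\eta)$ by $(b,a,-\eta)$. After rescaling the weights we may therefore assume that
\[
a=\sinh(t-\ga),\qquad b=\sinh(t+\ga),\qquad c=\sinh(2\ga),\qquad 0<\ga<t.
\]
The field $\eta$ is an arbitrary real number, and \cite{BL15} treats $\eta=\ga$.

\subsection{The main results: asymptotics of the partition function}
We write $(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i)$ and set
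\[
q=e^{-4\ga},\quad \tau=e^{-2(t-\ga)},\quad u=e^{-2(\eta+\ga)},\quad
\al=\frac{ae^{2\ga}}{b}=\frac{1-\tau}{1-q\tau},\quad \be=q\al .
\]
(Our $\tau$ is called $q$ in \cite{BL15}.) The error terms are governed by the function
\[
\mu(z)=\al z+\frac{(1-\al)(1-\be)}{1-\be/z}\,.
\]
It is strictly convex on $(\be,\infty)$, and $\mu(q)=\mu(1)=1$. Its minimum there is
\begin{equation}\label{zstar}
\mu(z_*)=\La^2,\qquad z_*=\sqrt q\,\La,\qquad \La=\frac{a+c}{b}=\frac{\sqrt q+\sqrt\tau}{1+\sqrt{q\tau}}\,.
\end{equation}
Note that $\max(q,\tau)<\La^2<1$. We have $u=z_*$ at $\eta=\eta_*:=-\frac12\ln\La\in(0,\ga)$.

\begin{theo}\label{main}
Fix $0<\ga<t$ and $\eta>-\ga$. Then
\begin{equation}\label{m1}
Z_{n-m,n}=C(m,\eta)\,[\sinh(t+\ga)]^{n(n-m)}\,e^{m(n-m)\eta}\,e^{-(n-m)(t-\ga)}\,(1+\xi_{nm}),
\end{equation}
where
\begin{equation}\label{m2}
C(m,\eta)=\frac{(q;q)_\infty}{(u;u)_m}=\frac{\prod_{k=1}^\infty\big(1-e^{-4\ga k}\big)}{\prod_{k=1}^m\big(1-e^{-2(\eta+\ga)k}\big)}\,,
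\end{equation}
and, as $N=n-m\to\infty$, uniformly in $m\ge0$,
\begin{equation}\label{m3}
\xi_{nm}=\begin{cases}
[A_m+o(1)]\,N^{-1/2}\La^{2N}, & \eta>\eta_*,\\[2pt]
-\frac12\,[u+u^2+\dots+u^m+o(1)]\,\La^{2N}, & \eta=\eta_*,\\[2pt]
-[u+u^2+\dots+u^m+o(1)]\,\mu(u)^N, & -\ga<\eta<\eta_*.
\end{cases}
\end{equation}
The sequence $A_m$, given in \eqref{Am}, is bounded, and $A_0>0$. In the last case $\mu(u)<1$.
\end{theo}

Thus \eqref{m3} gives the exact order of $\sup_m|\xi_{nm}|$. The theorem includes the zero field model, $\eta=0$. At $\eta=\ga$ the number of rows need not be large.

\begin{theo}\label{main2}
Let $\eta=\ga$. Then for all $0\le m<n$,
\begin{equation}\label{m4}
0<\xi_{nm}\le\frac{e^{-2\ga m}}{(q;q)_\infty}\left(\frac{a+c}{b}\right)^{2n-m}.
\end{equation}
Moreover, as $n\to\infty$, uniformly in $0\le m<n$,
\begin{equation}\label{m5}
\xi_{nm}=\frac{1+o(1)}{2\pi i}\oint_{|z|=z_*}\frac{q\,z^m\mu(z)^{n-m}}{(1-z)(z-q)}\,dz .
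\end{equation}
\end{theo}

\begin{rem}
Theorem 1.3 of \cite{BL15} (we use the numbering of the arXiv version) states \eqref{m1} for $\eta=\ga$ with the error bound $e^{-2\ga m}e^{-n^{1-\ep}}$ and the constant $1-e^{-4\ga(m+1)}$. This is only the first factor of $C(m,\ga)=\prod_{k>m}(1-e^{-4\ga k})$. The other factors are lost in \cite[Proposition 9.1]{BL15}, according to which the ratio of norms $h_k/h_k^{\rm M}$ tends to $1$ as $t\to\infty$ for $k\ge1$. In that limit the sums for $h_0\cdots h_k$ and $h^{\rm M}_0\cdots h^{\rm M}_k$ are dominated by the configuration $\{0,\dots,k\}$, so the ratio actually tends to $1-e^{-4\ga(k+m+1)}$. The same correction applies to \cite{BL09}. Theorem 1.2 of \cite{BL15}, where $m\ge\ep n$, is not affected.
\end{rem}

For the remaining values of $\eta$ we define $S_{N,m}$ by
\begin{equation}\label{S}
Z_{n-m,n}=b^{nN}e^{mN\eta}e^{-N(t-\ga)}\,S_{N,m},
\end{equation}
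and we use this notation for $\eta>-\ga$ as well. Let $\mathsf h_0,\mathsf h_1,\dots$ be the orthonormal Hermite polynomials of the standard Gaussian measure, and put
\[
K_s(x,y)=\int_{-\infty}^s\mathsf h_x(v)\mathsf h_y(v)\,\frac{e^{-v^2/2}\,dv}{\sqrt{2\pi}},\qquad
\Theta(s)=\frac{\det\big(\de_{xy}-q^{(x+y)/2}K_s(x,y)\big)_{x,y\ge0}}{1-K_s(0,0)}\,.
\]

\begin{theo}\label{crit}
Let $\eta=-\ga$. Then as $n\to\infty$, uniformly in $0\le m<n$,
\[
S_{N,m}=\left[\Theta\left(\frac{N-n\tau}{\sqrt{n\tau(1-\tau)}}\right)+o(1)\right]\sum_{j=0}^m\binom nj(1-\tau)^j\tau^{m-j}.
\]
The function $\Theta$ is continuous, takes values in $[(q;q)_\infty,1]$, and has the limits $\Theta(-\infty)=1$ and $\Theta(+\infty)=(q;q)_\infty$.
\end{theo}

For fixed $m\ge1$ this gives $S_{N,m}\sim(q;q)_\infty[(1-\tau)n]^m/m!$. So at $\eta=-\ga$ formula \eqref{m1} fails, whatever the constant. Beyond this point the correction is exponentially large.

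\begin{theo}\label{super}
Let $\eta<-\ga$, so that $u>1$ and $\mu(u)>1$, and define $\varsigma>0$ by $\varsigma^2=(u\frac{d}{du})^2\ln\mu(u)$. For fixed $m\ge1$, as $N\to\infty$,
\begin{equation}\label{m6}
S_{N,m}\sim\frac{(q;q)_\infty\,\pi^{-m/2}\prod_{j=1}^m\Gamma(j/2)}{(1-u^{-1})^{m(m+1)/2}\,[(1-qu^{-1})\varsigma]^{m(m-1)/2}}\;
\frac{\mu(u)^{mN}}{N^{m(m-1)/4}}\,.
\end{equation}
If $1\le m=o(N)$, then $\ln S_{N,m}\sim mN\ln\mu(u)$.
\end{theo}

Finally, fix an aspect ratio $0<r<1$ and a sequence of lattices with $n\to\infty$ and $N/n\to r$. Let $F^+(\eta)$ and $F^-(\eta)$ be the upper and lower limits of $(nN)^{-1}\ln Z_{n-m,n}$. We write $x_+=\max(x,0)$ and set
\begin{equation}\label{Om}
\omega(x)=\big(\sqrt{1-\tau}-\sqrt{\tau x}\,\big)_+^2,\qquad \Omega(r)=r\int_0^{(1-r)/r}\omega(x)\,dx>0 .
\end{equation}

\begin{theo}\label{trans}
For $\eta\ge-\ga$ we have $F^\pm(\eta)=\ln b+(1-r)\eta$. For $\eta<-\ga$,
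\[
F^\pm(\eta)=\ln b+(1-r)\eta+\big[2\Omega(r)+\ep^\pm(\eta)\big]\,|\eta+\ga|,
\]
where $\ep^\pm(\eta)\ge0$ and $\ep^\pm(\eta)\to0$ as $\eta\uparrow-\ga$. In particular, the one-sided derivatives of $F^\pm$ at $\eta=-\ga$ differ by $2\Omega(r)$.
\end{theo}

\begin{rem}
The crossover in Theorem \ref{crit} and the singular point of $\Omega$ are both at $r=\tau$, that is, at $m/N=e^{2t-2\ga}-1$. The Meixner equilibrium measure changes its type at this value, and it was observed in \cite[Section 10]{BL15} that the change is invisible in $Z_{n-m,n}$ when $\eta=\ga$.

One case is left incomplete. For $\eta<-\ga$ and $0<r<1$ we do not evaluate the free energy beyond Theorem \ref{trans}, and we do not prove that $F^+=F^-$.
\end{rem}

\subsection{Outline of the paper}
In section \ref{stoch} we write $Z_{n-m,n}$, for every $\eta$, as an expectation of a sum of nonnegative terms in the stochastic six-vertex model. This takes the place of the determinantal formula. Section \ref{height} contains two estimates of the height function, from which Theorems \ref{main} and \ref{main2} are derived in sections \ref{pf1} and \ref{pf2}. Theorem \ref{crit} is proved in section \ref{meix} by means of the Meixner ensemble, and Theorem \ref{super} in section \ref{bethe} by the Bethe ansatz. Section \ref{phase} treats the phase transition. The algebraic identities used in section \ref{stoch} are proved in the appendix.

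The letters $C$ and $\kappa$ denote positive constants which may depend on the fixed parameters and may change from line to line.

\section{A probabilistic formula for $Z_{n-m,n}$}\label{stoch}

Call an edge {\it occupied} if its arrow points left or up, and then reflect the picture in a vertical axis. The occupied edges form up-right paths. Vertices of types $1,\dots,6$ become, in this order, a vertical segment, a horizontal segment, an empty vertex, a fully occupied vertex, a turn from vertical to horizontal, and a turn from horizontal to vertical. Give them the weights
\begin{equation}\label{sw}
\al,\quad\be,\quad1,\quad1,\quad1-\al=\tau^{1/2}c/b,\quad1-\be=\tau^{-1/2}c/b.
\end{equation}
For given left and bottom edges these weights sum to 1. Sampling the vertices one after another defines the stochastic six-vertex model in the quadrant \cite{GS}, \cite{BCG}, with a path entering at the bottom of each column and none entering from the left. (With $\al$ and $\be$ interchanged, this model is the limit of the domain wall model near a corner, see Gorin and Liechty \cite{GL}.)

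Almost surely each row adds one empty vertical edge. Hence the paths leave row $N$ in the columns $N+j-\nu_j$, $j\ge1$, where $\nu=(\nu_1\ge\nu_2\ge\cdots)$ is a random partition with $\nu_1\le N$. We denote its law by $\PP_N$ and the expectation by $\E_N$. For a partition $\la$, let $|\la|$ be its size and $\ell(\la)$ the number of its nonzero parts.

\begin{prop}
For every real $\eta$,
\begin{equation}\label{SP}
S_{N,m}=\tau^{-N}\sum_{\ell(\la)\le m}u^{|\la|}\,\PP_N(\la).
\end{equation}
\end{prop}

\begin{proof}
The first $N$ rows and $n$ columns satisfy pDWBC exactly when $N$ paths leave through the right side, that is, when $\ell(\nu)\le m$. Consider such a state with $\nu=\la$. Inside the rectangle, path $j$ covers the horizontal distance $N-\la_j$ if $j\le m$, and $n+\frac12-j$ if $m<j\le n$. So there are $2mN-2|\la|+N^2$ occupied horizontal half-edges. Subtracting one for each vertex gives $N_2-N_1+N_4-N_3=mN-2|\la|$, and then $N_1-N_2=|\la|$ by \eqref{laws}. Put $w_0=a^{N_1+N_2}b^{N_3+N_4}c^{N_5+N_6}$. The weight of the state in $Z_{n-m,n}$ is $e^{\eta(mN-2|\la|)}w_0$, and its probability under \eqref{sw} is $b^{-nN}e^{2\ga|\la|}\tau^{N/2}w_0$. Comparing these gives \eqref{SP}.
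\end{proof}

For $y\in\Z$, introduce the {\it height function}
\[
H(y)=\#\{j\ge1:\ j-\nu_j\le y\},
\]
which counts the paths leaving row $N$ in the first $N+y$ columns. It satisfies $H(y)\ge y_+$, and for $k\ge0$ we have $H(k)=k$ if and only if $\ell(\nu)\le k$. Let $\chi(y)=1-H(y)+H(y-1)$ be the indicator that no path leaves in column $N+y$. For integers $y_1<\dots<y_k$ put
\begin{equation}\label{eD}
e_j(y)=\chi(y)\,q^{H(y)-j+1},\qquad D(y_1,\dots,y_k)=\prod_{j=1}^k\big(1-e_j(y_j)\big).
\end{equation}
If $H(y_j-1)\ge j-1$, then the $j$th factor lies in $[0,1]$, and it vanishes unless $H(y_j)\ge j$. By induction on $j$,
\begin{equation}\label{Dmon}
0\le D(y_1,\dots,y_k)\le D(y_1,\dots,y_{k-1})\le1,
\end{equation}
and $D\ne0$ implies that $j-\nu_j\le y_j$ for all $j\le k$. For a partition $\la$ we abbreviate $D_k(\la)=D(1-\la_1,\dots,k-\la_k)$.

We also need the model \eqref{sw} with only $k$ paths. Let $T(x,x')$ be the probability that paths entering a row in the columns $x_1<\dots<x_k$ leave it in the columns $x_1'<\dots<x_k'$.

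\begin{prop}\label{key}
If $\ell(\la)\le k$, then
\begin{equation}\label{keya}
\tau^{-N}\,\PP_N(\la)=\E_N\big[(q;q)_{H(k)-k}\,D_k(\la)\big].
\end{equation}
For all integers $y_1<\dots<y_k$,
\begin{equation}\label{keyb}
\E_N D(y_1,\dots,y_k)=\sum_{1\le x_1<\dots<x_k}T^N\big(x,(N+y_1,\dots,N+y_k)\big).
\end{equation}
\end{prop}

\begin{rem}
Up to normalization, the function of $\la$ and $\nu$ averaged in \eqref{keya} is a parabolic $R$-polynomial of Deodhar \cite{De}, in the product form found by Brenti \cite{Br}. These polynomials were connected with the stochastic six-vertex model by Drillick and Haunschmid-Sibitz \cite{DH}, through the Hecke algebra, and we claim no priority for that connection. Appendix \ref{app} contains a direct proof of the two identities in the form needed here.
\end{rem}

Combining \eqref{SP} and \eqref{keya}, we arrive at the formula
\begin{equation}\label{master}
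S_{N,m}=\E_N\Big[(q;q)_{H(m)-m}\sum_{\ell(\la)\le m}u^{|\la|}D_m(\la)\Big].
\end{equation}
The case $k=0$ of \eqref{keya} also shows that $S_{N,m}\ge(q;q)_\infty$ and $S_{N,0}\le1$.

\section{Estimates of the height function}\label{height}

The Laurent coefficients of $\mu$ in $|z|>\be$ are nonnegative and sum to 1. Let $Y_N$ be the random walk on $\Z$ with $\E z^{Y_N}=\mu(z)^N$. The next lemma rests on the four point relation of Borodin and Gorin \cite{BG}.

\begin{lem}\label{mom}
For $y\in\Z$ and $q<\rho<1$,
\begin{align}
v_N(y):=\E_Nq^{H(y)}&=\E\,q^{(y+Y_N)_+}=\frac1{2\pi i}\oint_{|z|=\rho}\frac{(1-q)z^y\mu(z)^N}{(1-z)(z-q)}\,dz,\label{v}\\
\E_N e_j(y)&=q^{1-j}\,\PP(y+Y_N\le0)=\frac{q^{1-j}}{2\pi i}\oint_{|z|=\rho}\frac{z^{y-1}\mu(z)^N}{1-z}\,dz.\label{e}
\end{align}
\end{lem}

\begin{proof}
Let $i,k,l\in\{0,1\}$ be the occupation numbers of the left, bottom, and top edges at a vertex. The heights of the SW, NW, SE, NE faces are $h$, $h-i$, $h+k$, $h-i+l$. Using $\be=q\al$, one checks for each of the four pairs $(i,k)$ that the conditional mean of $q^{l-i}$ is $\be q^{-i}+\al q^k+1-\al-\be$. Therefore
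\[
v_N(y)-\be v_N(y-1)=\al v_{N-1}(y+1)+(1-\al-\be)v_{N-1}(y)
\]
for $y>-N$. This also holds for $y\le-N$, where all four values of $v$ equal 1. Since $v_N$ is bounded and $\mu(z)=(\al z+1-\al-\be)/(1-\be/z)$, we get $v_N(y)=\E\,v_{N-1}(y+Y_1)$. Together with $v_0(y)=q^{y_+}$ this proves the first equality in \eqref{v}. The first equality in \eqref{e} follows from $(1-q)\chi(y)q^{H(y)}=q^{H(y)}-q^{H(y-1)+1}$. The integrals are verified by residues for $N=0$, and then by averaging over $Y_N$.
\end{proof}

The coefficients of $z^0$ and $z^1$ in $\mu$ are positive, so $|\mu(\rho e^{i\theta})|\le\mu(\rho)e^{-\kappa\theta^2}$ for fixed $\rho>\be$ and $|\theta|\le\pi$. Hence
\begin{equation}\label{Lap1}
\oint_{|z|=\rho}|\mu(z)|^N|dz|\le CN^{-1/2}\mu(\rho)^N .
\end{equation}
Also $z_*^2\mu''(z_*)/\mu(z_*)=2a/c$. Laplace's method therefore gives
\begin{equation}\label{Lap2}
\frac1{2\pi i}\oint_{|z|=z_*}\mu(z)^N\Psi(z)\,\frac{dz}{z}=\left[\sqrt{\frac{c}{4\pi a}}\,\Psi(z_*)+o(1)\right]\ep_N,\qquad \ep_N:=N^{-1/2}\La^{2N},
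\end{equation}
uniformly over any bounded family of analytic functions $\Psi$ on an annulus around the contour. In particular, $v_N(0)$ is of exact order $\ep_N$.

From now on $\bar\nu=(\nu_1,\dots,\nu_m)$ denotes the first $m$ parts of $\nu$.

\begin{lem}\label{small}
Fix $m\ge0$, $u\ge1$, and an integer $L\ge0$. Then for large $N$,
\begin{equation}\label{sm1}
\E_N\big[u^{|\bar\nu|};\ H(0)\le L\big]\le N^C\tau^NS_{N,m}.
\end{equation}
Moreover,
\begin{equation}\label{sm2}
\E_Nq^{2H(0)}=o(\ep_N).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{keya} and \eqref{Dmon}, $\PP_N(\nu)\le\PP_N(\bar\nu)/(q;q)_\infty$. So by \eqref{SP} a single partition contributes at most $\tau^NS_{N,m}/(q;q)_\infty$ to \eqref{sm1}. A partition with $H(0)\le L$ is determined by the first $L$ rows and columns of its diagram. Hence at most $(N+1)^L(N^2+1)^L$ of the relevant partitions have $\ell(\nu)\le N^2$. For the others, fix $\be<z<q$. Since $\E q^{Y_N}=1$, formula \eqref{v} gives
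\[
(1-q)\,\PP_N(\ell(\nu)>k)\le1-q^{-k}v_N(k)\le\E\big[q^{Y_N};\ Y_N<-k\big]\le(z/q)^k\mu(z)^N .
\]
Taking $k=N^2$, we see that they contribute at most $u^{mN}e^{-\kappa N^2}$. As $S_{N,m}\ge(q;q)_\infty$, this proves \eqref{sm1}.

With $m=0$ we obtain $\E_Nq^{2H(0)}\le N^C\tau^N+q^Lv_N(0)$. Since $\tau<\La^2$ and $L$ is arbitrary, \eqref{sm2} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

Here $0<u<1$. Let $\pi_m(\la)=(u;u)_m\,u^{|\la|}$. This is a probability measure on the partitions with $\ell(\la)\le m$, under which the differences $\la_i-\la_{i+1}$, $1\le i\le m$, are independent geometric variables with ratios $u^i$. For a partition $\la$ put $k=\ell(\la)$ and
\[
e_0=\frac{q^{H(k)-k+1}}{1-q},\qquad e_j=e_j(j-\la_j)\quad(1\le j\le k),\qquad \de_\la=e_0+e_1+\dots+e_k .
\]
By \eqref{SP} and \eqref{keya},
\begin{equation}\label{xi}
1+\xi_{nm}=\sum_\la\pi_m(\la)\,\E_NG_\la,\qquad G_\la=\frac{\prod_{j=1}^k(1-e_j)}{(q^{H(k)-k+1};q)_\infty}\in\Big[0,\frac1{(q;q)_\infty}\Big].
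\end{equation}
Lemma \ref{mom} and \eqref{Lap1} give, for fixed $q<\rho<1$,
\begin{equation}\label{ebound}
\E_Ne_0\le C(\rho/q)^k\,\frac{\mu(\rho)^N}{\sqrt N},\qquad
\E_Ne_j\le C(\rho/q)^j\rho^{-\la_j}\,\frac{\mu(\rho)^N}{\sqrt N}\,.
\end{equation}
The sum of $u^{|\la|}$ over the partitions with $\ell(\la)=k$ is $u^k/(u;u)_k$, and over those with $\la_j=l$ it is $u^{jl}/[(u;u)_{j-1}(u;u)_l]$. Hence
\begin{equation}\label{psum}
\sum_{\ell(\la)=k}u^{|\la|}\le Cu^k,\qquad \sum_{\la:\ \la_j\ge1}u^{|\la|}\rho^{-\la_j}\le\frac{Cu^j}{\rho-u^j}\quad\text{if }u^j<\rho .
\end{equation}
In all remainders below we replace $\pi_m(\la)$ by the larger number $u^{|\la|}$ and sum over all partitions. The resulting estimates are uniform in $m$.

\subsection{The case $\eta>\eta_*$} Here $u<z_*$. We have
\begin{equation}\label{lin}
\Big|G_\la-1-e_0+\sum_{j=1}^ke_j\Big|\le C\min(\de_\la,\de_\la^2),
\end{equation}
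with $C$ depending only on $q$. For $\de_\la\le1$ this follows by expanding the products, and for $\de_\la>1$ it follows from the boundedness of $G_\la$.

Use \eqref{ebound} and \eqref{psum} with $\rho=z_*$. Since $uz_*<z_*^2<q$, they show that $u^{|\la|}\E_N\de_\la/\ep_N$ is bounded by a summable function of $\la$ which does not depend on $N$. For fixed $\la$ we have $\de_\la\le C_\la q^{H(0)}$, because $|H(y)-H(0)|\le|y|$. Thus $\E_N\de_\la^2=o(\ep_N)$ by \eqref{sm2}. By dominated convergence, the remainder \eqref{lin} contributes $o(\ep_N)$ to \eqref{xi}.

For the linear terms, Lemma \ref{mom} and the identity $\frac{q(z/q)^k}{z-q}=\frac q{z-q}+\sum_{j=1}^k(z/q)^{j-1}$ give
\[
\E_N\Big[e_0-\sum_{j=1}^ke_j\Big]=\frac1{2\pi i}\oint_{|z|=z_*}\frac{\mu(z)^N}{1-z}\Big[\frac q{z-q}-\sum_{j\ge1}\Big(\frac zq\Big)^{j-1}\big(z^{-\la_j}-1\big)\Big]dz .
\]
The average of this expression over $\pi_m$ is the integral in \eqref{Lap2} with $\Psi=\Psi_m$, where
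\[
\Psi_m(z)=\frac z{1-z}\left[\frac q{z-q}-\sum_{j=1}^m\Big(\frac zq\Big)^{j-1}\Big(\prod_{i=j}^m\frac{1-u^i}{1-u^i/z}-1\Big)\right].
\]
By \eqref{psum}, these functions are bounded uniformly in $m$ on a thin annulus around $|z|=z_*$. This proves the first line of \eqref{m3}, with
\begin{equation}\label{Am}
A_m=\sqrt{\frac{c}{4\pi a}}\;\Psi_m(z_*).
\end{equation}
Since $q<z_*<1$, we have $A_0>0$.

\subsection{The case $-\ga<\eta\le\eta_*$} Here $z_*\le u<1$. Set $e_1=0$ if $\la$ is empty. Since $0\le e_1\le1$, the argument for \eqref{lin} also gives $|G_\la-1+e_1|\le C(\de_\la-e_1)$. We claim that
\begin{equation}\label{rest}
\sum_\la u^{|\la|}\,\E_N(\de_\la-e_1)=\bigO\big(N^{-1/2}\mu(u)^N\big).
\end{equation}
First, there is $\rho_0\in(q,1)$ with $u\rho_0<q$ and $\mu(\rho_0)\le\mu(u)$. If $uz_*<q$, take $\rho_0=z_*$. Otherwise $u>\sqrt q$, so that
\[
\mu(u)-\mu(q/u)=\frac{\al^2(u^2-q)(1-u)(u-q)}{u(1-\al u)(u-\be)}>0,
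\]
and we take $\rho_0$ slightly smaller than $q/u$. Now apply \eqref{ebound} and \eqref{psum}. Use $\rho=\rho_0$ for $e_0$ and for all $e_j$ with $j\ge2$ and $u^j\le\rho_0/2$. Use $\rho=u$ for the finitely many remaining $j\ge2$. This proves \eqref{rest}.

It remains to evaluate the contribution of $e_1$, for which we may assume that $m\ge1$. By \eqref{e},
\[
\sum_\la\pi_m(\la)\,\E_Ne_1=\sum_{l\ge1}\pi_m(\la_1=l)\,\PP(Y_N<l),\qquad
\pi_m(\la_1=l)=(1-u^m)\,u^l\,(u^{l+1};u)_{m-1}.
\]
The last formula shows that $\pi_m(\la_1>y_+)=(u+\dots+u^m)\,u^y\,\theta_m(y)$, where $0\le\theta_m\le1$. Uniformly in $m$, $\theta_m(y)$ tends to 1 as $y\to+\infty$ and to 0 as $y\to-\infty$. Hence
\[
\sum_\la\pi_m(\la)\,\E_Ne_1=(u+\dots+u^m)\,\mu(u)^N\,\E\,\theta_m(\widetilde Y_N),
\]
where the steps of the walk $\widetilde Y_N$ have generating function $\mu(uz)/\mu(u)$. Their mean $u\mu'(u)/\mu(u)$ is positive for $u>z_*$ and zero for $u=z_*$. By the law of large numbers and the central limit theorem, $\E\,\theta_m(\widetilde Y_N)$ tends to $1$ and to $\frac12$, respectively, uniformly in $m$. This proves the last two lines of \eqref{m3}. \qed

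\section{Proof of Theorem \ref{main2}}\label{pf2}

Here $u=q$, and the sum in \eqref{master} can be evaluated. In terms of $q$-binomial coefficients,
\begin{equation}\label{qbin}
\sum_{y_1<\dots<y_k\le x}D(y_1,\dots,y_k)\prod_{j=1}^kq^{j-y_j}=q^{k(k-x)}\binom{H(x)}{k}_q .
\end{equation}
Indeed, both sides equal 1 for $k=0$, and both vanish for $k\ge1$ and $x\le-N$. The induction step from $x-1$ to $x$ is the identity
\[
\binom{H(x)}k_q-q^k\binom{H(x-1)}k_q=\big(1-e_k(x)\big)\binom{H(x-1)}{k-1}_q .
\]
For $\chi(x)=0$ this is the $q$-Pascal rule. For $\chi(x)=1$ it is $(1-q^k)\binom Hk_q=(1-q^{H-k+1})\binom H{k-1}_q$.

Taking $k=x=m$ in \eqref{qbin}, we find that $S_{N,m}=\E_N(q;q)_{H(m)}/(q;q)_m$. By Euler's expansion,
\[
\xi_{nm}=\E_N\frac1{(q^{H(m)+1};q)_\infty}-1=\sum_{i\ge1}\frac{q^i}{(q;q)_i}\,\E_Nq^{iH(m)} .
\]
Thus $0<\xi_{nm}\le v_N(m)/(q;q)_\infty$. Since $q^{y_+}\le z_*^y$, formula \eqref{v} gives $v_N(m)\le z_*^m\La^{2N}=e^{-2\ga m}\La^{2n-m}$, and \eqref{m4} follows.

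The term $i=1$ is the main term in \eqref{m5}, and the other terms sum to at most $C\,\E_Nq^{2H(m)}$. As $\max(m,H(0))\le H(m)\le H(0)+m$,
\[
\frac{\E_Nq^{2H(m)}}{v_N(m)}\le\min\left(q^m,\ q^{-m}\,\frac{\E_Nq^{2H(0)}}{v_N(0)}\right).
\]
By \eqref{sm2}, the right side tends to zero as $N+m\to\infty$. This proves \eqref{m5}. \qed

\section{The Meixner ensemble: proof of Theorem \ref{crit}}\label{meix}

Let $X$ be a random variable with the law $\varpi(x)=\binom{x+m}{m}\tau^x(1-\tau)^{m+1}$, $x=0,1,\dots$. Its orthonormal polynomials $p_k$ are normalized Meixner polynomials, and they satisfy \cite{KLS}
\begin{equation}\label{rec}
xp_k=\mathsf a_{k+1}p_{k+1}+\mathsf b_kp_k+\mathsf a_kp_{k-1},\qquad
\mathsf a_k=\frac{\sqrt{k(k+m)\tau}}{1-\tau},\quad \mathsf b_k=\frac{k+(k+m+1)\tau}{1-\tau}\,.
\end{equation}
The {\it Meixner ensemble} is the random set $\mathcal X=\{x_1,\dots,x_N\}$ with law proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i\varpi(x_i)$. It is a determinantal process with kernel $\sum_{k<N}p_k(x)p_k(y)\sqrt{\varpi(x)\varpi(y)}$. By the self-duality of the Meixner polynomials, $(-1)^kp_k(x)\sqrt{\varpi(x)}$ is symmetric in $k$ and $x$. So, after a conjugation by signs, the kernel is
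\begin{equation}\label{K}
K(x,y)=\E\big[p_x(X)p_y(X);\ X<N\big].
\end{equation}
We use the following identity of Borodin \cite[Corollary 4.4]{Bo}, in the Meixner form given by Borodin and Olshanski \cite{BO}: for $\ze>0$,
\begin{equation}\label{BO}
\E_N\frac1{(-\ze q^{H(m)-m};q)_\infty}=\E\prod_{x\ge0,\ x\notin\mathcal X}\frac1{1+\ze q^x}\,.
\end{equation}
In those papers occupied and empty edges are interchanged, and $H(m)-m$ is the height at the point $(n+1,N)$. After multiplication by $(-\ze;q)_\infty$, both sides are polynomials in $\ze$. Set $\ze=-1$ and use \eqref{SP} with $u=1$. This gives
\[
\tau^NS_{N,m}=\PP_N(H(m)=m)=\E\prod_{x\in\mathcal X}(1-q^x)=BQ,
\]
where
\[
B=\PP(0\notin\mathcal X),\qquad Q=\E\Big[\prod_{x\in\mathcal X}(1-q^x)\ \Big|\ 0\notin\mathcal X\Big].
\]
By \eqref{K}, $B=\PP(X\ge N)$. This is the probability of at least $N$ successes in $n$ trials with success probability $\tau$, so $\tau^{-N}B$ is the sum in Theorem \ref{crit}. It remains to show that $Q-\Theta(s)\to0$, where $s=(N-n\tau)/\sqrt{n\tau(1-\tau)}$.

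For $y\ge1$ we have $\PP(0,y\notin\mathcal X)=B(1-K(y,y))-K(0,y)^2$, and hence $\PP(y\notin\mathcal X\mid0\notin\mathcal X)\le1-K(y,y)$. Using also $\prod(1-t_i)\ge1-\sum t_i$ for $t_i\in[0,1]$, we obtain
\begin{equation}\label{Qb}
0\le1-Q\le\sum_{y\ge0}q^yK(y,y),\qquad 0\le Q-(q;q)_\infty\le\sum_{y\ge1}q^y\big(1-K(y,y)\big).
\end{equation}

It suffices to consider sequences along which $s\to s_0\in[-\infty,\infty]$, and $m$ is constant or tends to infinity. If $m$ is constant, then $s_0=+\infty$ and $K(x,y)\to\de_{xy}$. If $m\to\infty$, then $(X-\mathsf b_0)/\mathsf a_1$ converges to a standard Gaussian variable with all its moments, and $p_k(\mathsf b_0+\mathsf a_1v)\to\mathsf h_k(v)$ by \eqref{rec}. Moreover,
\[
\frac{N-\mathsf b_0}{\mathsf a_1}=\frac{N-(n+1)\tau}{\sqrt{(m+1)\tau}}\to s_0 .
\]
So in all cases $K(x,y)\to K_{s_0}(x,y)$.

Let $s_0$ be finite. We have $BQ=\sum_A(-1)^{|A|}q^{\sum_{x\in A}x}\det K|_A$, where $A$ runs over finite sets, and all the minors lie in $[0,1]$. Dominated convergence gives $Q\to\Theta(s_0)$, as well as the continuity of $\Theta$. It follows that \eqref{Qb} holds with $\Theta(s)$ and $K_s$ in place of $Q$ and $K$, which yields the range and the limits of $\Theta$. For $s_0=\pm\infty$, \eqref{Qb} shows that $Q\to\Theta(\pm\infty)$. \qed

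\begin{rem}
The convergence of $K$ to the discrete Hermite kernel is due to Borodin and Olshanski \cite{BO}, who used that kernel to describe the front of the asymmetric exclusion process. For bounded $s$, Theorem \ref{crit} is thus a consequence of their work and \eqref{SP}. The estimates \eqref{Qb} extend it to all shapes of the lattice.
\end{rem}

\section{Bethe ansatz: proof of Theorem \ref{super}}\label{bethe}

Put $\ze=1/u<1$, $d=m(m-1)/2$, $|x|=x_1+\dots+x_m$, and $\De(x)=\prod_{i<j}(x_j-x_i)$. Let $\mathcal W$ be the set of integer vectors with $1\le x_1<\dots<x_m$, and let
\[
g(z)=\frac{1-\be}{1-\be z},\qquad p(z)=\al+(1-\al)zg(z)=z\mu(1/z).
\]
By \eqref{sw}, the matrix $T$ moves the paths to the right in the order $1,\dots,m$, as follows. Path $j$ attempts a jump with generating function $p(z)$, or $zg(z)$ if it has been {\it pushed}. If the jump would reach or pass $x_{j+1}$, the path stops at $x_{j+1}$ and pushes path $j+1$. Conditionally on this event, the unused part of the jump has generating function $g(z)$.

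Define $\widetilde T(x,x')=p(\ze)^{-m}\ze^{|x'|-|x|}T(x,x')$ and $f_N=\widetilde T^N1$. By \eqref{keyb},
\begin{equation}\label{Sig}
\Sigma_m:=\sum_{y_1<\dots<y_m}\E_ND(y)\prod_{j=1}^mu^{j-y_j}=\mu(u)^{mN}\sum_{x\in\mathcal W}\ze^{|x|-m-d}f_N(x).
\end{equation}
We will find the asymptotics of $f_N$ by comparing it with an explicit solution of the equation $\phi_{N+1}=\widetilde T\phi_N$.

\begin{lem}\label{kill}
We have $f_1\le1$ on $\mathcal W$. Moreover, $f_1(x)\le1-\kappa(\be\ze)^{x_{j+1}-x_j}$ for every $j<m$.
\end{lem}

\begin{proof}
Write $g=g(\ze)$ and $p=p(\ze)$. Consider $\ze$ raised to the total displacement of paths $j,\dots,m$. Let $I_j^+$ be its expectation when path $j$ is pushed, and $I_j$ its expectation when it is not. Then $I_{m+1}=1$, $I_m^+=\ze g$, and
\[
I_j=\al I_{j+1}+(1-\al)I_j^+,\qquad
I_j^+=\ze gI_{j+1}-\be^{-1}(\be\ze)^{x_{j+1}-x_j}\big(gI_{j+1}-I^+_{j+1}\big),
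\]
the second relation holding for $j<m$. Suppose that $I_j^+\le\ze gI_{j+1}$. The first relation gives $pI_j^+\le\ze gI_j$, that is, $I_j^+\le gI_j/\mu(u)$. Since $\mu(u)>1$, the second relation gives $I^+_{j-1}\le[\ze g-\kappa(\be\ze)^{x_j-x_{j-1}}]I_j$. By downward induction, $I_j\le p\,[1-\kappa(\be\ze)^{x_{j+1}-x_j}]I_{j+1}$ for all $j<m$. Finally, $I_m=p$ and $f_1=p^{-m}I_1$.
\end{proof}

Let $E_j$ be the shift $x_j\mapsto x_j+1$, and put
\[
\mathcal A=\prod_{i<j}\big(1-(1+q)E_i+qE_iE_j\big).
\]
The next lemma is the Bethe ansatz of Lieb \cite{Li} (see also \cite{BCG}), written in an operator form like that of Fischer \cite{Fi}.

\begin{lem}\label{BA}
If $\psi$ is bounded and antisymmetric on $\Z_{>0}^m$, then $T\mathcal A\psi=\mathcal A\,p(E_1)\cdots p(E_m)\psi$ on $\mathcal W$.
\end{lem}

\begin{proof}
Let $T_j$ be the dynamics in which only the paths $1,\dots,j$ obey the rule of stopping and pushing. Thus $T_0=p(E_1)\cdots p(E_m)$ and $T_{m-1}=T$. The dynamics $T_{j-1}$ and $T_j$ differ only when path $j$ reaches $x_{j+1}$. Condition on this event and on the moves of the earlier paths. Then $(T_{j-1}-T_j)\mathcal A\psi(x)$ becomes a linear combination of values of
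\[
\big[g(E_j)p(E_{j+1})-E_{j+1}g(E_{j+1})\big]\prod_{i>j+1}p(E_i)\;\mathcal A\psi
\]
at points whose $j$th and $(j+1)$st coordinates coincide. The bracket equals
\[
\frac{\al}{1-\be}\,g(E_j)g(E_{j+1})\big(1-(1+q)E_{j+1}+qE_jE_{j+1}\big),
\]
so its product with $\mathcal A$ is symmetric in $E_j$ and $E_{j+1}$. Since $\psi$ is antisymmetric, all these values vanish.
\end{proof}

\begin{lem}\label{free}
Let $\psi_N=\prod_j[p(\ze E_j)/p(\ze)]^N\sgn\De$. For fixed $m$, $x\in\Z^m_{>0}$, and $N\ge1$,
\[
N^{d/2}|\psi_N(x)|\le C|x|^d,\qquad \lim_{N\to\infty}N^{d/2}\psi_N(x)=\frac{\De(x)}{\varsigma^{d}}\prod_{j=1}^m\frac{\Gamma(j/2)}{\sqrt\pi\,(j-1)!}\,.
\]
\end{lem}

\begin{proof}
The function $\psi_N$ is the mean of $\sgn\De$ over $m$ independent walks whose steps have variance $\varsigma^2$. As in de Bruijn \cite{dB}, write $\sgn\De(x)$ as the Pfaffian of the matrix $(\sgn(x_j-x_i))$, bordered by ones if $m$ is odd. By independence, $\psi_N(x)$ is the same Pfaffian with entries $s_N(x_j-x_i)$, where
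\[
s_N(v)=\frac1{2\pi}\int_{-\pi}^\pi\sin(v\theta)\cot\frac\theta2\,\left|\frac{p(\ze e^{i\theta})}{p(\ze)}\right|^{2N}d\theta .
\]
This extends $\psi_N$ to an entire antisymmetric function. The last factor of the integrand is at most $e^{-\kappa N\theta^2}$, so $s_N(\sqrt Nv)\to\frac1\pi\int_{-\infty}^\infty\theta^{-1}\sin(v\theta)e^{-\varsigma^2\theta^2}d\theta$ locally uniformly in $\C$. Hence $\psi_N(\sqrt Nx)$ converges locally uniformly in $\C^m$. For real $x$ its limit is $\psi_\infty(x)=\E\sgn\De(x+\varsigma\mathbf g)$, where $\mathbf g$ is a standard Gaussian vector.

The quotients $\psi_N(\sqrt Nx)/\De(x)$ are entire. They also converge locally uniformly, by Cauchy's formula on tori with distinct radii. This gives the bound for $|x|\le\sqrt N$, while for $|x|>\sqrt N$ the bound follows from $|\psi_N|\le1$. It also shows that the limit in the lemma is $\De(x)\,(\psi_\infty/\De)(0)$. Now
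\[
\psi_\infty(\varsigma x)=\frac{e^{-\sum x_j^2/2}}{m!}\,\E\big[\sgn\De(\mathbf g)\det(e^{x_i\mathbf g_j})\big],
\]
and the term of lowest degree in the determinant is $\De(x)\De(\mathbf g)/\prod_{j<m}j!$. It remains to use Mehta's integral \cite{Me}, $\E|\De(\mathbf g)|=m!\prod_{j=1}^m\big(\Gamma(j/2)/\sqrt\pi\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Fix $m$, and put
\[
\phi_N(x)=[(1-\ze)(1-q\ze)]^{-d}\,\ze^{-|x|}\mathcal A\big(\ze^{|x|}\psi_N\big)(x).
\]
By Lemma \ref{BA}, $\widetilde T\phi_N=\phi_{N+1}$ on $\mathcal W$. By Lemma \ref{free}, $N^{d/2}\phi_N(x)$ is bounded by $C|x|^d$ and has a limit $\phi_\infty(x)$. The function $\phi_0$ is bounded. It equals 1 when all gaps $x_{j+1}-x_j$ are at least $m$, because $\mathcal A$ has degree $m-1$ in each shift. So Lemma \ref{kill} gives $|1-\phi_0|\le C_0(1-f_1)$ for some $C_0>1$. Applying $\widetilde T^N$, we get
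\begin{equation}\label{comp}
|f_N-\phi_N|\le C_0\,(f_N-f_{N+1}).
\end{equation}

One half of \eqref{comp} reads $f_{N+1}\le(1-C_0^{-1})f_N+C_0^{-1}\phi_N$. Iterating it, we find that $N^{d/2}f_N(x)\le C|x|^d$ and $\limsup N^{d/2}f_N\le\phi_\infty$. Sum the other half over $L$ consecutive values of $N$. Since $f_N$ is nonnegative and nonincreasing, this gives $\phi_N+\dots+\phi_{N+L-1}\le(L+C_0)f_N$. Letting $N\to\infty$ and then $L\to\infty$, we conclude that $N^{d/2}f_N\to\phi_\infty$. By dominated convergence we may take this limit inside the sum \eqref{Sig}.

The limiting sum is evaluated by an identity of Tracy and Widom \cite[(1.6)]{TW}. With its denominators expanded in geometric series, the identity states that
\[
\sum_{x\in\mathcal W}\mathcal A\det\big(z_i^{x_j}\big)_{i,j=1}^m=\De(z)\prod_{i=1}^m\frac{z_i}{1-z_i},\qquad |z_i|<1 .
\]
Dividing by $\De(z)$ and letting all $z_i\to\ze$, we obtain
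\[
\sum_{x\in\mathcal W}\mathcal A\big(\ze^{|x|}\De\big)(x)=\frac{\ze^{m+d}}{(1-\ze)^m}\prod_{j<m}j!\,.
\]
Hence $(q;q)_\infty\Sigma_m$ is asymptotic to the right side of \eqref{m6}.

Next we compare $\Sigma_m$ with \eqref{master}, which contains only the terms with $y_m\le m$. By \eqref{Dmon}, the terms of $\Sigma_m$ with $y_m>m$ sum to at most $\Sigma_{m-1}/(u-1)=o(\Sigma_m)$, where $\Sigma_0=1$. Further,
\[
0\le(q;q)_{H(m)-m}-(q;q)_\infty\le Cq^{H(0)},\qquad \sum_{\ell(\la)\le m}u^{|\la|}D_m(\la)\le(N+1)^mu^{|\bar\nu|},
\]
the latter because $D_m(\la)\ne0$ forces $\la_j\le\nu_j$. Treating the events $H(0)>L$ and $H(0)\le L$ separately, and using \eqref{sm1} and $S_{N,m}\le\Sigma_m$, we get
\[
\big|S_{N,m}-(q;q)_\infty\Sigma_m\big|\le\big(Cq^L+o(1)\big)\Sigma_m
\]
for every fixed $L$, with $C$ independent of $L$. This proves \eqref{m6}.

Now let $1\le m=o(N)$. Since $f_N\le1$, we have $S_{N,m}\le\Sigma_m\le\mu(u)^{mN}/(\ze;\ze)_\infty$. In the other direction, \eqref{master} and \eqref{keyb} give, for any $x\in\mathcal W$,
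\[
S_{N,m}\ge(q;q)_\infty\,\mu(u)^{mN}\ze^{|x|}\sum_{x':\ x'_m\le n}\widetilde T^N(x,x').
\]
On moves without pushes, $\widetilde T$ is the transition matrix of $m$ independent walks with mean step $1-u\mu'(u)/\mu(u)<1$. Given $\ep>0$, there is an integer $L\ge1$ such that, for large $N$, one walk stays within distance $L$ of its mean for $N$ steps with probability at least $e^{-\ep N}$. (Apply Donsker's theorem on consecutive time intervals of length $L^2$.) Take $x_j=3jL$. If all the walks stay within distance $L$ of their means, then there are no pushes, and $x'_m\le N$ for large $N$. Therefore $\ln S_{N,m}\ge mN(\ln\mu(u)-\ep)-\bigO(Lm^2)$, which completes the proof.
\end{proof}

\section{Asymptotics of the free energy: a phase transition}\label{phase}

The law of large numbers of Borodin, Corwin, and Gorin \cite[Theorem 1.1]{BCG} concerns the number of paths leaving row $N$ in the first $vN$ columns. Divided by $N$, this number converges in probability to $0$ for $v\le\tau$, to $(\sqrt v-\sqrt\tau)^2/(1-\tau)$ for $\tau\le v\le1/\tau$, and to $v-1$ for $v\ge1/\tau$. Inverting this function, we get
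\begin{equation}\label{LLN}
N^{-1}\nu_{\lceil xN\rceil}\to\omega(x)\quad\text{in probability},\qquad x>0,
\end{equation}
with $\omega$ as in \eqref{Om}. Large deviations of speed $N^2$ for this model were studied by Das, Liao, and Mucciconi \cite{DLM}, also starting from \eqref{BO}. We need only that the rate is strictly positive, and we prove this directly.

\begin{lem}\label{LD}
If $x>0$ and $y>\omega(x)$, then $\PP_N(\nu_{\lceil xN\rceil}\ge yN)\le e^{-\kappa N^2}$ for large $N$.
\end{lem}

\begin{proof}
We may assume that $y<1$. Put $j=\lceil xN\rceil$, $i=\lceil yN\rceil$, and
\[
k=\min(i,j),\qquad m'=|i-j|,\qquad N'=N-(i-j)_+ .
\]
The event in question is $H(j-i)\ge j$, and its probability equals $\PP_{N'}(H(m')-m'\ge k)$. For $j\ge i$ this is immediate. For $j<i$ it holds because the model is invariant under reflection in the diagonal combined with the interchange of occupied and empty edges. Both $k$ and $N'$ are of order $N$, and
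\[
\big(\sqrt k+\sqrt{\tau(k+m')}\big)^2-(1-\tau)N'=\big(\sqrt i+\sqrt{\tau j}\big)^2-(1-\tau)N\ge\kappa N .
\]

We use the notation of section \ref{meix}, with $N',m'$ in place of $N,m$. By \eqref{rec}, $\mathsf b_s+2\mathsf a_s\ge(\sqrt s+\sqrt{\tau(s+m')})^2/(1-\tau)$. So there is $\de>0$ such that, with $l=\lfloor\de N\rfloor$, we have $k\ge3l$ and
\[
\mathsf b_s+2\mathsf a_s\ge(1+2\de)N',\qquad k-3l\le s\le k .
\]
Fix a large integer $L$. Inside $[k-3l,k-2l)$ choose $J\ge\kappa N$ blocks $I$ of $L$ consecutive integers, disjoint and not adjacent, and put $f_I=L^{-1/2}\sum_{s\in I}p_s$. These polynomials are orthonormal. By \eqref{rec}, $\E[Xf_If_{I'}]=0$ for $I\ne I'$, and
\[
\E[Xf_I^2]\ge(1+2\de)N'-\bigO(N/L)\ge(1+\de)N'.
\]
For any $f$ in their span, Jensen's inequality gives $\E[X^{2l}f^2]\ge[(1+\de)N']^{2l}\,\E f^2$. Hence
\[
\E\big[(X^lf)^2;\ X<N'\big]\le(1+\de)^{-2l}\,\E\big[(X^lf)^2\big].
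\]
The polynomials $X^lf$ have degree less than $k-l$. Let $\widehat K$ be the restriction of the kernel \eqref{K} to $[0,k-l)$. Its eigenvalues lie in $[0,1]$, and by the min-max principle at least $J$ of them are at most $(1+\de)^{-2l}$.

Now take $\ze=q^{-k}$ in \eqref{BO}. Each point of $[0,k-l)\setminus\mathcal X$ contributes a factor at most $q^l$ to the right side. Therefore
\[
\frac{\PP_{N'}(H(m')-m'\ge k)}{(-1;q)_\infty}\le\det\big(\widehat K+q^l(I-\widehat K)\big)\le\big[(1+\de)^{-2l}+q^l\big]^J\le e^{-\kappa N^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
For $u\le1$ we have $(q;q)_\infty\le S_{N,m}\le\tau^{-N}$, which gives the first statement. Let $u>1$, so that $\ln u=2|\eta+\ga|$. Keep only the term $\la=\bar\nu$ in \eqref{master}, for which $D_m(\la)=1$. Together with \eqref{SP}, this gives
\[
(q;q)_\infty\,\E_Nu^{|\bar\nu|}\le S_{N,m}\le\tau^{-N}\,\E_Nu^{|\bar\nu|}.
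\]
Since $\nu_j$ is nonincreasing and at most $N$, \eqref{LLN} implies that $\E_N|\bar\nu|/(nN)\to\Omega(r)$. By Jensen's inequality, $\ep^\pm(\eta)\ge0$.

Let $\ep>0$. Bound $|\bar\nu|$ by an upper Riemann sum, and apply Lemma \ref{LD} at finitely many points. This shows that $|\bar\nu|\le(\Omega(r)+\ep)nN$ outside an event of probability $e^{-\kappa nN}$, where $\kappa$ does not depend on $u$. Since $|\bar\nu|\le nN$ always, for $\ln u\le\kappa$ we get $\E_Nu^{|\bar\nu|}\le u^{(\Omega(r)+\ep)nN}+1$. Thus $\ep^\pm(\eta)\le2\ep$ when $\eta$ is close enough to $-\ga$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{key}}\label{app}

Let $R_{kl}$ be the $2\times2$ matrix of the weights \eqref{sw} of a vertex whose bottom and top edges have occupation numbers $k$ and $l$. Its rows and columns are indexed by the occupation numbers $0,1$ of the left and right edges:
\[
R_{00}=\mat100\be,\quad R_{11}=\mat\al001,\quad R_{10}=\mat0{1-\al}00,\quad R_{01}=\mat00{1-\be}0 .
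\]
Let $U$ and $V$ be the matrices indexed by $h=0,1,2,\dots$ whose nonzero entries are $U_{h,h+1}=1$ and $V_{h,h-1}=1-q^h$. Put $L_{00}=L_{11}=I$, $L_{10}=U$, $L_{01}=V$, and
\[
M_{kl}=\sum_{j=0}^1R_{kj}\otimes L_{jl},\qquad M'_{kl}=\sum_{j=0}^1R_{jl}\otimes L_{kj},\qquad W=\mat1{\tau V}U\tau .
\]
Then
\begin{equation}\label{YB}
M_{kl}W=WM'_{kl},\qquad k,l\in\{0,1\}.
\end{equation}
This is a form of the known Yang--Baxter equation for $q$-bosons. It can be read off the following table, using $1-\al=\tau(1-\be)$ and $G:=1-\al+\al UV=1-\be+\be VU$.
\[
\begin{array}{c|c|c|c}
kl&M_{kl}&M'_{kl}&M_{kl}W=WM'_{kl}\\ \hline
&&&\\[-8pt]
00&\mat10{(1-\be)U}\be&\mat1{(1-\al)V}0\be&\mat1{\tau V}U{(1-\al)UV+\be\tau}\\[14pt]
11&\mat\al{(1-\al)V}01&\mat\al0{(1-\be)U}1&\mat{\al+(1-\al)VU}{\tau V}U\tau\\[14pt]
10&\mat{\al U}{1-\al}0U&\mat U{1-\al}0{\be U}&\mat U{\tau G}{U^2}{\tau U}\\[14pt]
01&\mat V0{1-\be}{\be V}&\mat{\al V}0{1-\be}V&\mat V{\tau V^2}G{\tau V}
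\end{array}
\]

Take two words $\mathbf k,\mathbf l\in\{0,1\}^J$, and write $M=M_{k_1l_1}\cdots M_{k_Jl_J}$, and likewise for $M'$. The rows and columns of these matrices are indexed by pairs $(i,h)$ with $i\in\{0,1\}$ and $h\ge0$. Since the row $h=0$ of $V$ vanishes, $\langle0,0|W=\langle0,0|$. So \eqref{YB} gives
\begin{equation}\label{row}
\langle0,0|\,MW=\langle0,0|\,M'.
\end{equation}
Define matrices indexed by words,
\[
T_J^{(i)}(\mathbf k,\mathbf l)=(R_{k_1l_1}\cdots R_{k_Jl_J})_{0i},\qquad
\mathcal D_J(\mathbf k,\mathbf l)=\sum_{h\ge0}(L_{k_1l_1}\cdots L_{k_Jl_J})_{0h}.
\]
Along the second product, the index $h$ is the number of ones read so far in $\mathbf k$ minus the number read in $\mathbf l$. A factor different from 1 arises only where $\mathbf l$ has a one and $\mathbf k$ has a zero. Suppose that $\mathbf k$ records the paths of $\nu$, and that the ones of $\mathbf l$ are in the positions $N+y_1<\dots<N+y_k$. Comparing with \eqref{eD}, we see that $\mathcal D_J(\mathbf k,\mathbf l)=D(y_1,\dots,y_k)$.

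\begin{proof}[Proof of \eqref{keyb}]
Both sides vanish if $N+y_1\le0$. Otherwise take $J\ge N+y_k$. We have $W|0,h\rangle=|0,h\rangle+|1,h-1\rangle$, where the second term is absent for $h=0$. Apply \eqref{row} to $|0,h\rangle$ and sum over $h$. The result is
\[
\big(T_J^{(0)}+T_J^{(1)}\big)\mathcal D_J=\mathcal D_JT_J^{(0)} .
\]
Iterate this $N$ times and take the row of the word $\mathbf 1=(1,\dots,1)$. That row of $(T_J^{(0)}+T_J^{(1)})^N$ is the law of the first $J$ vertical edges above row $N$. Also $\mathcal D_J(\mathbf 1,\mathbf l)=1$ for every $\mathbf l$, and on words with $k$ ones $T_J^{(0)}$ is the restriction of $T$. Since paths never move to the left, this is \eqref{keyb}.
\end{proof}

\begin{proof}[Proof of \eqref{keya}]
Both sides vanish if $\la_1>N$, so let $\la_1\le N$. For infinite words with finitely many zeros, let $T_\infty(\mathbf k,\mathbf l)$ be the one-row transition probability. It equals $T^{(1)}_J(\mathbf k,\mathbf l)$ as soon as $[1,J]$ contains all the zeros. For two words with equally many zeros, let $\mathcal D_\infty$ be the value of $\mathcal D_J$ for such $J$, and otherwise set $\mathcal D_\infty=0$.

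Let $\mathbf k$ and $\mathbf l$ have $N-1$ and $N$ zeros. Since $W|1,0\rangle=\tau|1,0\rangle+\tau(1-q)|0,1\rangle$, equation \eqref{row} for their first $J$ letters gives
\[
\langle0,0|M'|1,0\rangle=\tau\,\langle0,0|M|1,0\rangle+\tau(1-q)\,\langle0,0|M|0,1\rangle .
\]
As $J\to\infty$, the last term is $\bigO(\al^J)$, because $M_{11}|0,1\rangle=\al|0,1\rangle$. The other two matrix elements are partial sums of the nonnegative series $(\mathcal D_\infty T_\infty)(\mathbf k,\mathbf l)$ and $(T_\infty\mathcal D_\infty)(\mathbf k,\mathbf l)$, taken over the intermediate words whose zeros lie in $[1,J]$. Hence $\mathcal D_\infty T_\infty=\tau\,T_\infty\mathcal D_\infty$. Applying this relation $N$ times to the word with no zeros, we obtain
\[
\tau^{-N}\PP_N(\la)=\E_N\prod_{j\ge1}\big(1-e_j(j-\la_j)\big).
\]
The first $k$ factors form $D_k(\la)$. For $j>k$ the factor is $1-\chi(j)q^{H(j)-j+1}$. As $j$ increases from $k$, the number $H(j)-j$ decreases from $H(k)-k$ to $0$, dropping by one exactly when $\chi(j)=1$. So the product of these factors is $(q;q)_{H(k)-k}$, and \eqref{keya} is proved.
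\end{proof}

\begin{thebibliography}{99}

\bibitem{BL09}
P.~Bleher and K.~Liechty.
Exact solution of the six-vertex model with domain wall boundary conditions. Ferroelectric phase.
{\em Comm. Math. Phys.}, 286:777--801, 2009.

\bibitem{BL15}
P.~Bleher and K.~Liechty.
Six-vertex model with partial domain wall boundary conditions: ferroelectric phase.
{\em J. Math. Phys.}, 56:023302, 2015. arXiv:1407.8483.

\bibitem{Bo}
A.~Borodin.
Stochastic higher spin six vertex model and Macdonald measures.
{\em J. Math. Phys.}, 59:023301, 2018.

\bibitem{BCG}
A.~Borodin, I.~Corwin, and V.~Gorin.
Stochastic six-vertex model.
{\em Duke Math. J.}, 165:563--624, 2016.

\bibitem{BG}
A.~Borodin and V.~Gorin.
A stochastic telegraph equation from the six-vertex model.
{\em Ann. Probab.}, 47:4137--4194, 2019.

\bibitem{BO}
A.~Borodin and G.~Olshanski.
The ASEP and determinantal point processes.
{\em Comm. Math. Phys.}, 353:853--903, 2017.

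\bibitem{Br}
F.~Brenti.
Kazhdan--Lusztig and $R$-polynomials, Young's lattice, and Dyck partitions.
{\em Pacific J. Math.}, 207:257--286, 2002.

\bibitem{dB}
N.~G. de~Bruijn.
On some multiple integrals involving determinants.
{\em J. Indian Math. Soc.}, 19:133--151, 1955.

\bibitem{CB}
M.~Cornillault and S.~Belliard.
Modified rational six vertex model on a rectangular lattice: new formula, homogeneous and thermodynamic limits.
arXiv:2509.11797, 2025.

\bibitem{DLM}
S.~Das, Y.~Liao, and M.~Mucciconi.
Lower tail large deviations of the stochastic six vertex model.
arXiv:2407.08530, 2024.

\bibitem{De}
V.~V. Deodhar.
On some geometric aspects of Bruhat orderings. II. The parabolic analogue of Kazhdan--Lusztig polynomials.
{\em J. Algebra}, 111:483--506, 1987.

\bibitem{DH}
H.~Drillick and L.~Haunschmid-Sibitz.
The censored stochastic six-vertex model and parabolic Kazhdan--Lusztig $R$-polynomials.
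arXiv:2606.12670, 2026.

\bibitem{Fi}
I.~Fischer.
The number of monotone triangles with prescribed bottom row.
{\em Adv. in Appl. Math.}, 37:249--267, 2006.

\bibitem{FW}
O.~Foda and M.~Wheeler.
Partial domain wall partition functions.
{\em J. High Energy Phys.}, (7):186, 2012.

\bibitem{GL}
V.~Gorin and K.~Liechty.
Boundary statistics for the six-vertex model with DWBC.
arXiv:2310.12735, 2023.

\bibitem{GS}
L.-H. Gwa and H.~Spohn.
Six-vertex model, roughened surfaces, and an asymmetric spin Hamiltonian.
{\em Phys. Rev. Lett.}, 68:725--728, 1992.

\bibitem{KLS}
R.~Koekoek, P.~A. Lesky, and R.~F. Swarttouw.
{\em Hypergeometric orthogonal polynomials and their $q$-analogues}.
Springer-Verlag, Berlin, 2010.

\bibitem{Li}
E.~H. Lieb.
Residual entropy of square ice.
{\em Phys. Rev.}, 162:162--172, 1967.

\bibitem{LKRV}
I.~Lyberg, V.~Korepin, G.~A.~P. Ribeiro, and J.~Viti.
Phase separation in the six-vertex model with a variety of boundary conditions.
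arXiv:1711.07905, 2017.

\bibitem{Me}
M.~L. Mehta.
{\em Random matrices}, third edition.
Elsevier, Amsterdam, 2004.

\bibitem{MP}
M.~D. Minin and A.~G. Pronko.
Boundary one-point function of the rational six-vertex model with partial domain wall boundary conditions: explicit formulas and scaling properties.
arXiv:2108.06190, 2021.

\bibitem{TW}
C.~A. Tracy and H.~Widom.
Integral formulas for the asymmetric simple exclusion process.
{\em Comm. Math. Phys.}, 279:815--844, 2008.

\end{thebibliography}

\end{document}
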